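# Interacting Maxwell–Bloch Reductions of a 2+1-dimensional Sine-Gordon System and their Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson, Mansfield and Milne found solutions of the Konopelchenko–Rogers sine-Gordon system which are decoupled sums of two solutions of a pumped Maxwell–Bloch system. They asked whether these lie in larger families in which the two pieces interact. We show that the decoupled sums are the member $n=0$ of a strictly increasing hierarchy of reductions to 1+1 dimensions, in which the two Maxwell–Bloch systems are coupled through an $n$-component eigenfunction. When the coupling is given by a positive definite form, arbitrary smooth data yield solutions which are smooth on all of $\mathbb R^3$.

The hierarchy is complete. Every smooth solution on $\mathbb R^3$ is a limit, with all derivatives on compact sets, of solutions of these reductions. Near any point, every smooth solution is a $C^k$ limit of the globally smooth ones. We also give a Lax pair for each reduction and a Bäcklund transformation from the $n$th reduction to the next.

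## 1. Introduction

Many of the known solutions of integrable equations in 2+1 dimensions come from reductions to fewer variables. A single reduction captures only a thin set of solutions, so it is natural to ask how far it can be enlarged. We study this question for the sine-Gordon system of Konopelchenko & Rogers (1991), in the form

$$u_{xyt}+u_xv_{yt}+u_yv_{xt}=0,\qquad v_{xy}=u_xu_y. \tag{1.1}$$

Its Lax pair (cf. Konopelchenko & Dubrovsky 1993) is

$$\psi_{1,x}+u_x\psi_2=0,\qquad \psi_{2,y}-u_y\psi_1=0, \tag{1.2a}$$

$$\psi_{1,yt}+u_y\psi_{2,t}+v_{yt}\psi_1=0,\qquad \psi_{2,xt}-u_x\psi_{1,t}+v_{xt}\psi_2=0. \tag{1.2b}$$

Its classical symmetries are the changes of variable $(x,y,t)\mapsto(f_1(x),f_2(y),f_3(t))$ and the shifts

$$u\mapsto u+f_4(t),\qquad v\mapsto v+f_5(x)+f_6(y)+f_7(t). \tag{1.3}$$

Using the nonclassical method, Clarkson, Mansfield & Milne (1996) obtained the reduction

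$$u=P(z,t)+\tilde P(\tilde z,t),\qquad v=Q(z,t)+\tilde Q(\tilde z,t),\qquad z=x+y,\quad \tilde z=x-y. \tag{1.4}$$

Here $(P,Q)$ and $(\tilde P,\tilde Q)$ both solve the generalised, real, pumped Maxwell–Bloch system

$$P_{zzt}+2P_zQ_{zt}+\tfrac12m_1(t)=0,\qquad Q_{zz}-P_z^2+\tfrac14m_2(t)=0. \tag{1.5}$$

From this they derived decoupled sums of solitons and of Painlevé transcendents. They closed by asking for larger families in which the summands interact.

Further similarity reductions were found by Lou (2000). Conte & Grundland (2023) classified the reductions to ordinary differential equations and reached the general sixth Painlevé equation. Johnson *et al.* (1994) and Schief (1997) related (1.1) to motions of surfaces.

We relax the conditions $u_{xx}=u_{yy}$, $v_{xx}=v_{yy}$ which underlie (1.4). Let $E$ be a real vector space with a symmetric bilinear form $\langle\cdot,\cdot\rangle$, let $(\psi_1,\psi_2)$ be an $E$-valued solution of (1.2), and impose

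$$u_{xx}-u_{yy}=\langle\psi_1,\psi_2\rangle,\qquad
\partial_t\left(v_{xx}-v_{yy}+\tfrac12\langle\psi_1,\psi_1\rangle-\tfrac12\langle\psi_2,\psi_2\rangle\right)=0. \tag{1.6}$$

We write $\mathcal S_n$ for the set of smooth real solutions of (1.1) which satisfy (1.6) with $E=\mathbb R^n$, for some form and some $(\psi_1,\psi_2)$. We write $\mathcal S_n^+$ for those for which the form can be taken positive definite. Clearly $\mathcal S_n\subset\mathcal S_{n+1}$. The use of squared eigenfunctions to constrain a 2+1-dimensional equation goes back to Konopelchenko, Sidorenko & Strampp (1991) and Cheng & Li (1991), for the Kadomtsev–Petviashvili equation.

In §2 we show that (1.6) leads to two interacting Maxwell–Bloch systems, and that $\mathcal S_0$ is the family (1.4). In §3 we obtain all of $\mathcal S_n$ from two 1+1-dimensional problems, prove global existence for $\mathcal S_n^+$, and show that the hierarchy is strict. In §4 we prove that the union of the $\mathcal S_n$ is dense among all smooth solutions. In §5 we give the Lax pair, the Bäcklund transformation and an explicit interacting family. We discuss the results in §6.

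## 2. The Reduced System

### 2.1. A first-order form

We extend $\langle\cdot,\cdot\rangle$ complex bilinearly and set

$$p=u_x,\quad q=u_y,\quad \psi=\psi_1+i\psi_2,\quad a=u_{xt}+iv_{xt},\quad b=v_{yt}-iu_{yt},\quad c=\psi_t,$$

so that

$$p_t=\operatorname{Re}a,\qquad q_t=-\operatorname{Im}b,\qquad \psi_t=c. \tag{2.1}$$

Equations (1.1), (1.2) and their $t$-derivatives give

$$a_y=iqa-pb,\quad b_x=ipb+qa,\quad c_x=ipc-a\psi_2,\quad c_y=iqc-b\psi_1. \tag{2.2}$$

Define

$$\begin{aligned}
\Theta_0&=p_x-q_y-\langle\psi_1,\psi_2\rangle,\\
\Theta_1&=a_x-ipa+qb-\langle\psi_2,c\rangle,\\
\Theta_2&=b_y-iqb-pa-\langle\psi_1,c\rangle .
\end{aligned}$$

**Lemma 2.1.** *For any solution of (1.1) and (1.2),*

$$\Theta_{1,y}=iq\Theta_1+q\Theta_2-b\Theta_0,\qquad \Theta_{2,x}=ip\Theta_2-p\Theta_1-a\Theta_0, \tag{2.3a}$$

$$\Theta_1-i\Theta_2=\partial_t\left[\Theta_0+i\left(v_{xx}-v_{yy}+\tfrac12\langle\psi_1,\psi_1\rangle-\tfrac12\langle\psi_2,\psi_2\rangle\right)\right]. \tag{2.3b}$$

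*Proof.* Using (1.2a), (2.2) and $p_y=q_x$, we find

$$\begin{aligned}
\Theta_{1,y}&=iq\,(a_x-\langle\psi_2,c\rangle)+q\,(b_y-\langle\psi_1,c\rangle)-b\Theta_0,\\
\Theta_{2,x}&=ip\,(b_y-\langle\psi_1,c\rangle)-p\,(a_x-\langle\psi_2,c\rangle)-a\Theta_0 .
\end{aligned}$$

Expressing the brackets through $\Theta_1$ and $\Theta_2$ gives (2.3a). Next put $\mu=pv_{xt}+qv_{yt}$ and $\mu'=pp_t+qq_t$. Then

$$\begin{aligned}
\operatorname{Re}\Theta_1&=u_{xxt}+\mu-\langle\psi_2,\psi_{1,t}\rangle, &\operatorname{Im}\Theta_1&=v_{xxt}-\mu'-\langle\psi_2,\psi_{2,t}\rangle,\\
\operatorname{Im}\Theta_2&=-u_{yyt}-\mu-\langle\psi_1,\psi_{2,t}\rangle, &\operatorname{Re}\Theta_2&=v_{yyt}-\mu'-\langle\psi_1,\psi_{1,t}\rangle,
\end{aligned}$$

and (2.3b) follows. ∎

**Theorem 2.2.** *On a convex domain, a solution of (1.1), (1.2) satisfies (1.6) if and only if*

$$p_y=q_x,\quad p_x-q_y=\langle\psi_1,\psi_2\rangle,\quad \psi_{1,x}=-p\psi_2,\quad \psi_{2,y}=q\psi_1, \tag{2.4}$$

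*and, for some complex function $\nu(t)$,*

$$\begin{aligned}
a_x&=ipa-qb+\langle\psi_2,c\rangle+\nu, & a_y&=iqa-pb,\\
b_x&=ipb+qa, & b_y&=iqb+pa+\langle\psi_1,c\rangle-i\nu,\\
c_x&=ipc-a\psi_2, & c_y&=iqc-b\psi_1 .
\end{aligned} \tag{2.5}$$

*Proof.* By (2.3b), condition (1.6) is equivalent to $\Theta_0=0$ together with $\Theta_2=-i\Theta_1$. In that case (2.3a) gives $\Theta_{1,y}=\Theta_{2,x}=0$, so $\Theta_1=\nu(t)$ and $\Theta_2=-i\nu(t)$. The converse is immediate from (2.3b). ∎

We call (2.1), (2.4), (2.5) the *reduced system*, and we write $\nu=-m_1-\tfrac i2m_2'$ with $m_1(t)$, $m_2(t)$ real.

### 2.2. Two interacting Maxwell–Bloch systems

Let $w=p+q$, $\tilde w=p-q$, $\rho=a+ib$ and $\tilde\rho=a-ib$. The reduced system gives

$$\begin{aligned}
w_t&=\operatorname{Re}\rho, &\rho_z&=iw\rho+\nu+\tfrac i2\langle\bar\psi,\psi_t\rangle,\\
\tilde w_t&=\operatorname{Re}\tilde\rho, &\tilde\rho_{\tilde z}&=i\tilde w\tilde\rho+\nu+\tfrac i2\langle\bar\psi,\psi_t\rangle,
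\end{aligned} \tag{2.6}$$

$$w_{\tilde z}=\tilde w_z=\tfrac12\langle\psi_1,\psi_2\rangle,\qquad \rho_{\tilde z}=\tilde\rho_z=-\tfrac i2\langle\psi,\psi_t\rangle . \tag{2.7}$$

If $n=0$, then $(w,\rho)$ depends only on $(z,t)$, and $(\tilde w,\tilde\rho)$ only on $(\tilde z,t)$. Put $w=2P_z$ and $\rho=2(P+iQ)_{zt}$. The first line of (2.6) becomes the first equation of (1.5) and the $t$-derivative of the second, and the function of $z$ which remains can be absorbed in $Q$. The second line is treated in the same way. Thus $\mathcal S_0$ is the family (1.4), up to (1.3).

For $n\ge1$ the two systems share a pump which varies in space and is generated by $\psi$. Since $\psi$ depends on both $w$ and $\tilde w$, the two systems interact.

Two pieces of this structure are classical. For fixed $t$, (2.4) is a real form of the Gauss–Codazzi equations of isothermic surfaces in codimension $n$ (Schief 2001; Brück *et al.* 2002; Burstall 2006). Also, for $n=1$ and $\psi=\varrho(t)e^{iu}$, the first constraint is $u_{xx}-u_{yy}=\varrho^2\sin u\cos u$. This is the setting of Weingarten's triply orthogonal systems (cf. Johnson *et al.* 1994).

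## 3. Solutions of the Reduced System

### 3.1. Two problems in 1+1 dimensions

Write $Y=(p,q,\psi)$ and $\sigma=(a,b,c)$, and abbreviate (2.1) as $Y_t=\pi\sigma$. By (2.7), the characteristic directions of (2.4) are $(1,0)$, $(0,1)$ and $(1,\pm1)$. The segment $\Gamma=\{(2s,s):|s|\le L\}$ is transversal to all four, and its domain of determinacy is

$$D=\{(x,y):|y|\le L,\ |x-y|\le L\}.$$

Let $\Pi=D\times[-T,T]$. The *data* are $Y(2s,s,0)$, $\sigma(0,0,t)$ and $\nu(t)$. For $E=\mathbb R^n$ these are $4n+8$ real functions of one variable.

**Problem A.** On $\Gamma\times[-T,T]$, with the given data, solve $Y_t=\pi\sigma$ together with the restriction of (2.5) to $\Gamma$:

$$\begin{aligned}
a_s&=i(2p+q)a-(p+2q)b+2\langle\psi_2,c\rangle+2\nu,\\
b_s&=i(2p+q)b+(p+2q)a+\langle\psi_1,c\rangle-i\nu,\\
c_s&=i(2p+q)c-2a\psi_2-b\psi_1 .
\end{aligned} \tag{3.1}$$

**Problem B.** For each $t$, solve (2.4) on $D$, with the values of $Y$ on $\Gamma$ supplied by Problem A.

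In both problems each unknown is differentiated along one fixed direction, and the nonlinearity is polynomial. Integration along these directions gives Volterra equations. Picard iteration and Gronwall's inequality then give the following standard facts (cf. Courant & Hilbert 1962, ch. V). The arguments are unchanged if $E$ is a Hilbert space with a bounded form.

* Solutions exist locally, are unique, and continue as long as they remain bounded.
* Data of class $C^k$ give solutions of class $C^k$, jointly in any parameter.
* If a solution exists on the whole compact domain, then so do the solutions with $C^k$-close data, and they depend continuously on the data in $C^k$.

**Theorem 3.1.** *Let $k\ge2$. If Problems A and B have $C^k$ solutions, then these extend to a unique solution $(Y,\sigma)$ of the reduced system on $\Pi$, and every solution arises in this way. If $E=\mathbb R^n$ and the data are smooth, then $(Y,\sigma)$ determines a member of $\mathcal S_n$, uniquely up to (1.3).*

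*Proof.* Fix $t$ and regard (2.5) as a linear system for $\sigma$. The differences of the mixed derivatives of $a$, $b$, $c$ are $b\Theta_0$, $-a\Theta_0$ and $0$, and these vanish by (2.4). So (2.5) has a unique solution on $D$ with the given value $\sigma(0,0,t)$. On $\Gamma$ it solves (3.1), and hence agrees with the solution of Problem A.

Taking real and imaginary parts in (2.5) gives

$$\begin{aligned}
(\operatorname{Re}a)_y&=-(\operatorname{Im}b)_x, &(\operatorname{Re}a)_x+(\operatorname{Im}b)_y&=\langle\psi_2,\operatorname{Re}c\rangle+\langle\psi_1,\operatorname{Im}c\rangle,\\
(\operatorname{Re}c)_x&=-p\operatorname{Im}c-\psi_2\operatorname{Re}a, &(\operatorname{Im}c)_y&=q\operatorname{Re}c-\psi_1\operatorname{Im}b .
\end{aligned}$$

Thus $\pi\sigma$ solves the linearisation of (2.4). So does $Y_t$, and the two agree on $\Gamma$. By uniqueness, $Y_t=\pi\sigma$ on $\Pi$. Conversely, a solution of the reduced system restricts to solutions of Problems A and B.

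To recover $u$, integrate the closed form $p\,dx+q\,dy$. To recover $v$, observe that by (2.4) there is, for each $t$, a function $W$ with

$$W_{xx}=\tfrac12\left(p^2+q^2+\langle\psi_2,\psi_2\rangle\right),\quad W_{xy}=pq,\quad W_{yy}=\tfrac12\left(p^2+q^2+\langle\psi_1,\psi_1\rangle\right). \tag{3.2}$$

We normalise $W$ and $\nabla W$ to vanish at $x=y=0$. By (2.1) and (2.5), $(\operatorname{Im}a)_y=(\operatorname{Re}b)_x=(pq)_t$. So we may put $v=W$ at $t=0$, and take for $v_t$ a potential of $\operatorname{Im}a\,dx+\operatorname{Re}b\,dy$. Then $v_{xy}=pq$ for all $t$.

The real part of the equation for $a_y$ is the first equation of (1.1), and the equations for $c$ contain (1.2b). Theorem 2.2 now gives (1.6). Finally, $u_x$, $u_y$, $v_{xy}$, $v_{xt}$ and $v_{yt}$ are all determined by $(Y,\sigma)$, so the only freedom is (1.3). ∎

### 3.2. Global solutions

**Theorem 3.2.** *If $E=\mathbb R^n$ and the form is positive definite, then arbitrary smooth data on $\mathbb R$ give a member of $\mathcal S_n^+$ which is smooth on $\mathbb R^3$.*

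*Proof.* It suffices to bound the solutions of Problems A and B for arbitrary $L$ and $T$. The homogeneous part of (3.1) is skew-Hermitian. Hence

$$|\sigma(s,t)|\le|\sigma(0,t)|+\sqrt5\,|s|\,|\nu(t)|,$$

and $Y$ is bounded on $\Gamma\times[-T,T]$ because $Y_t=\pi\sigma$.

For Problem B, consider $G=W_x$ and $G=W_x+W_y$. By (3.2), their derivatives in the directions $(1,0)$ and $(1,1)$ are among

$$W_{xx},\qquad \tfrac12(p+q)^2+\tfrac12|\psi_2|^2,\qquad (p+q)^2+\tfrac12|\psi_1|^2+\tfrac12|\psi_2|^2,$$

and these are all nonnegative. Each point of $D$ lies on a path which leaves $\Gamma$ in the direction $(1,1)$ and returns to it in the direction $(1,0)$, or on one which uses these directions in the opposite order. The value of $G$ at that point therefore lies between two of its values on $\Gamma$. So $\nabla W$ is bounded in terms of $Y|_\Gamma$.

Now

$$|\psi_{1,x}|\le|p||\psi_2|\le W_{xx},\qquad |\psi_{2,y}|\le|q||\psi_1|\le W_{yy}.$$

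Integrating from $\Gamma$ bounds $\psi$. Then (2.7) bounds $w$ and $\tilde w$. ∎

This answers the question of Clarkson *et al.* Take the data of any real decoupled sum which is smooth on $\mathbb R^3$. Adjoin arbitrary data for $\psi$ and $c$, multiplied by a parameter $\delta$. The result is a family of global solutions which reduces to the given sum at $\delta=0$. At the origin $u_{xx}-u_{yy}$ equals $\delta^2$ times a constant which we may choose to be nonzero.

### 3.3. The hierarchy is strict

**Theorem 3.3.** *For each $n\ge1$ there is a global solution in $\mathcal S_n^+$ which no classical symmetry maps into $\mathcal S_{n-1}$.*

*Proof.* Let $h=\operatorname{Re}[(1+i)(y+ix)^{n+1}]$. It is harmonic, and

$$h_{xx}-h_{yy}=2h_{xx}=\sum_{j=0}^{n-1}\gamma_jx^jy^{n-1-j},$$

with every $\gamma_j\neq0$. On $\Gamma$, at $t=0$, prescribe

$$(p,q)=\nabla h,\qquad \psi_1=(\gamma_jy^{n-1-j})_{j=0}^{n-1},\qquad \psi_2=(x^j)_{j=0}^{n-1},$$

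and take the remaining data to be zero. Theorem 3.2 gives a global solution. We work at $t=0$ and write $O(l)$ for a function which vanishes to order $l$ at the origin.

If $p,q=O(l)$, then by (2.4) $\psi_1$ and $\psi_2$ differ from the above polynomials by $O(l+1)$. By (2.7) it follows that $(p,q)=\nabla h+O(l+2)$. Starting from $l=0$ and iterating, we obtain $u=\text{const}+h+O(n+2)$.

Apply a classical symmetry, and translate so that the origin is fixed. The new function is $\hat u=\text{const}+h(k_1x,k_2y)+O(n+2)$ with $k_1k_2\ne0$. Suppose that it satisfies (1.6) with an eigenfunction $\hat\psi$ having $d$ components. Since $\nabla\hat u=O(n)$, equations (1.2a) and (1.6) give

$$\langle\hat\psi_1(0,y),\hat\psi_2(x,0)\rangle=(k_1^2+k_2^2)\,h_{xx}(k_1x,k_2y)+O(n).$$

Consider the matrix of the Taylor coefficients of $x^iy^j$ for $0\le i,j\le n-1$. For the left side its rank is at most $d$. For the right side its entries vanish when $i+j<n-1$ and are nonzero when $i+j=n-1$, so it is nonsingular. Hence $d\ge n$. ∎

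## 4. Completeness of the Hierarchy

We first show that every solution satisfies (1.6) for a suitable infinite-dimensional $E$. We then approximate the data of §3.1 by finite-dimensional data.

### 4.1. Eigenfunctions with prescribed inner products

Let $\mathcal B=I_1\times I_2\times I_3$ be a product of compact intervals containing $0$, with points $\mathbf x=(x_1,x_2,x_3)$. Consider

$$\partial_jX_i=\beta_{ij}X_j\quad(i\ne j),\qquad\text{where}\quad \partial_l\beta_{ij}=\beta_{il}\beta_{lj}\quad(i,j,l\ \text{distinct}). \tag{4.1}$$

Here $X_i$ is a column of $d_i$ entries and $\beta_{ij}$ is a smooth real $d_i\times d_j$ matrix.

We use a classical theorem (Darboux 1910, livre III, ch. I). System (4.1) has a unique smooth solution for which each $X_i$ takes prescribed smooth values on the line in direction $i$ through a given point. Because the system is linear, this solution exists on all of $\mathcal B$. It depends smoothly on parameters, and continuously in $C^\infty$ on the coefficients and data.

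When the entries of the $X_i$ lie in $E$, we write $\langle X_i,X_j\rangle$ for the $d_i\times d_j$ matrix of their inner products.

**Lemma 4.1.** *Let $F_{ij}(x_i,x_j)$, $i<j$, be smooth $d_i\times d_j$ matrices, and let $k\ge2$.*

*(i) There are a Hilbert space $E$, a bounded symmetric form on $E$, and an $E$-valued $C^k$ solution of (4.1) on $\mathcal B$ such that $\langle X_i,X_j\rangle=F_{ij}$ on each coordinate plane $(x_i,x_j)$.*

*(ii) On $\varepsilon\mathcal B$, for small $\varepsilon>0$, the form can be taken positive definite.*

*Proof. Step 1: a representation of the solutions.* Fix $j$ and $s\in I_j$. Let $(R_{1j},R_{2j},R_{3j})(\mathbf x;s)$ be the matrix solution of (4.1) with the following data on the three lines through the point $x_j=s$ of the $x_j$-axis: $R_{jj}=0$, and $R_{ij}=\beta_{ij}$ for $i\ne j$.

In the plane $x_j=s$, the pair $(\beta_{ij})_{i\ne j}$ solves the same equations as $(R_{ij})_{i\neq j}$. So the two pairs agree on that whole plane. Differentiation now shows that

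$$X_i(\mathbf x)=\xi_i(x_i)+\sum_{j=1}^3\int_0^{x_j}R_{ij}(\mathbf x;s)\,\xi_j(s)\,ds \tag{4.2}$$

is a $C^k$ solution of (4.1) for any $E$-valued $C^k$ functions $\xi_j$.

*Step 2: the inner products.* Put $K_{ij}(s,s')=\langle\xi_i(s),\xi_j(s')\rangle$. On the coordinate plane $(x_i,x_j)$ the third integral in (4.2) vanishes, and

$$\langle X_i,X_j\rangle=(1+V_{ij})K_{ij}+T_{ij}. \tag{4.3}$$

Suppressing the argument $\mathbf x$ of the kernels, we have

$$\begin{aligned}
V_{ij}K={}&\int_0^{x_i}R_{ii}(s)K(s,x_j)\,ds+\int_0^{x_j}K(x_i,s')R_{jj}(s')^{\mathsf T}ds'\\
&+\int_0^{x_i}\!\!\int_0^{x_j}\left[R_{ii}(s)K(s,s')R_{jj}(s')^{\mathsf T}+R_{ij}(s')K(s,s')^{\mathsf T}R_{ji}(s)^{\mathsf T}\right]ds'ds,
\end{aligned}$$

$$\begin{aligned}
T_{ij}={}&\int_0^{x_i}\Big[K_{ii}(x_i,s')+\int_0^{x_i}R_{ii}(s)K_{ii}(s,s')\,ds\Big]R_{ji}(s')^{\mathsf T}ds'\\
&+\int_0^{x_j}R_{ij}(s)\Big[K_{jj}(s,x_j)+\int_0^{x_j}K_{jj}(s,s')R_{jj}(s')^{\mathsf T}ds'\Big]ds .
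\end{aligned}$$

Let $r=k+1$. Let $C^{r,r}$ be the space of functions on $I_i\times I_j$ with continuous derivatives $\partial_i^l\partial_j^m$ for $l,m\le r$. If $K_{ii}$ and $K_{jj}$ are of class $C^r$, then $T_{ij}\in C^{r,r}$. Indeed, in each line of $T_{ij}$ one of the two variables occurs only in the smooth kernels.

Give $C^{r,r}$ the norm

$$\sum_{l,m\le r}\Lambda^{-l-m}\sup\, e^{-\Lambda(|x_i|+|x_j|)}\,|\partial_i^l\partial_j^mK| .$$

Each term in a derivative of $V_{ij}K$ either retains an integral or contains a derivative of $K$ of lower order. In both cases it gains a factor $\Lambda^{-1}$. So $V_{ij}$ has norm $O(\Lambda^{-1})$ for large $\Lambda$, and $1+V_{ij}$ is invertible on $C^{r,r}$.

*Step 3: the space and the form.* Take

$$E=\bigoplus_{i=1}^3H^{-r}(\mathbb R)^{d_i},$$

with its Hilbert inner product $(\cdot,\cdot)$. Let the entries of $\xi_i(s)$ be the point masses $\delta_s$ in the $d_i$ factors of the $i$th summand. The map $s\mapsto\delta_s\in H^{-r}$ is of class $C^{r-1}=C^k$. Moreover

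$$(\delta_s,\delta_{s'})=\frac1{2\pi}\int\frac{e^{i\omega(s-s')}}{(1+\omega^2)^r}\,d\omega$$

is of class $C^{2r-2}$, and hence $C^r$.

Any $K_{ij}\in C^{r,r}$ extends, by higher-order reflection in each variable and a cut-off, to an element of $H^r(\mathbb R)\otimes H^r(\mathbb R)$ of norm at most $C\|K_{ij}\|_{C^{r,r}}$. This element is a bounded bilinear pairing of the $i$th and $j$th summands of $E$. Its value on $(\xi_i(s),\xi_j(s'))$ is $K_{ij}(s,s')$.

Let $\mathcal K$ be the symmetric form made from these three pairings, with zero diagonal blocks. For $\theta\in\{0,1\}$ set

$$\langle\cdot,\cdot\rangle=\theta\,(\cdot,\cdot)+\mathcal K .$$

The kernels $K_{ii}$, and hence the $T_{ij}$, do not depend on $\mathcal K$. So we may choose

$$K_{ij}=(1+V_{ij})^{-1}(F_{ij}-T_{ij}).$$

By (4.3) this proves (i), with either value of $\theta$.

*Step 4: positivity.* Take $\theta=1$, and apply the construction to $\varepsilon\beta_{ij}(\varepsilon\mathbf x)$ and $\varepsilon F_{ij}(\varepsilon\mathbf x)$. These tend to zero in $C^\infty$ as $\varepsilon\to0$, and hence so do the $R_{ij}$. Therefore $V_{ij}$, $T_{ij}$ and $K_{ij}$ tend to zero. For small $\varepsilon$ we have $\|\mathcal K\|<1$, and the form is positive definite. Replacing $X_i(\mathbf x)$ by $X_i(\mathbf x/\varepsilon)$ and dividing the form by $\varepsilon$ proves (ii). ∎

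### 4.2. The approximation theorem

**Theorem 4.2.** *Let $(u,v)$ be any smooth real solution of (1.1) on $\mathcal B=[-2L,2L]\times[-L,L]\times[-T,T]$.*

*(i) There are solutions $(u_j,v_j)\in\mathcal S_{n_j}$ on $\Pi$ which converge to $(u,v)$ in $C^\infty(\Pi)$.*

*(ii) For each $k$ there are $\varepsilon>0$ and solutions $(u_j,v_j)\in\mathcal S^+_{n_j}$, smooth on $\mathbb R^3$, which converge to $(u,v)$ in $C^k(\varepsilon\Pi)$.*

*Proof.* Fix $k\ge2$. In terms of $\Phi=e^{-iu}\psi_t$, the Lax pair (1.2) is equivalent to

$$\begin{aligned}
\psi_{2,y}&=q\psi_1, & \psi_{1,x}&=-p\psi_2, & \Phi_x&=-e^{-iu}a\psi_2,\\
\psi_{2,t}&=\operatorname{Im}(e^{iu}\Phi), & \psi_{1,t}&=\operatorname{Re}(e^{iu}\Phi), & \Phi_y&=-e^{-iu}b\psi_1 .
\end{aligned}$$

This has the form (4.1), with $\mathbf x=(x,y,t)$, $X_1=\psi_2$, $X_2=\psi_1$ and $X_3=(\operatorname{Re}\Phi,\operatorname{Im}\Phi)^{\mathsf T}$. The conditions on the $\beta_{ij}$ follow from the first two equations of (2.1) and of (2.2), which hold by (1.1).

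Identifying $\mathbb C$ with $\mathbb R^2$, we apply Lemma 4.1 with

$$\begin{aligned}
F_{12}&=(p_x-q_y)\big|_{t=0},\\
F_{13}&=e^{-iu}(a_x-ipa+qb)\big|_{y=0},\\
F_{23}&=e^{-iu}(b_y-iqb-pa)\big|_{x=0}.
\end{aligned}$$

We obtain an $E$-valued eigenfunction for which $\Theta_0=0$ on $t=0$, $\Theta_1=0$ on $y=0$, and $\Theta_2=0$ on $x=0$.

By Lemma 2.1, the derivatives $\Theta_{0,t}$, $\Theta_{1,y}$ and $\Theta_{2,x}$ are real-linear combinations of $\Theta_0,\Theta_1,\Theta_2$ with bounded coefficients. Integrate each from its plane, and use the supremum norm with weight $e^{-\Lambda(|x|+|y|+|t|)}$. This gives $\|\Theta\|\le C\Lambda^{-1}\|\Theta\|$ for all $\Lambda>0$, so the $\Theta_i$ vanish identically. Thus $(Y,\sigma)$ is a $C^k$ solution of the reduced system on $\Pi$, with $\nu=0$ and with $E$ a Hilbert space.

Keep $\nu=0$, and approximate the data $Y(2s,s,0)$ and $\sigma(0,0,t)$ in $C^k$ by polynomials. The $\psi$- and $c$-components of the $j$th approximation take their values in the complexification of a finite-dimensional subspace $E_j\subset E$. We give $E_j$ the restricted form and put $n_j=\dim E_j$.

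By the stability stated in §3.1, Problems A and B have solutions on their whole domains for large $j$, and these converge in $C^k$. They are smooth. Their vector components remain in $E_j$, since the equations preserve this subspace. Theorem 3.1 gives solutions $(Y_j,\sigma_j)$ of the reduced system which converge to $(Y,\sigma)$ in $C^k(\Pi)$.

The integrations in the proof of Theorem 3.1 preserve $C^k$ convergence. They therefore yield members of $\mathcal S_{n_j}$ whose limit differs from $(u,v)$ by a shift (1.3) of class $C^k$. Approximating $f_4,\dots,f_7$ by polynomials, we obtain $(u_j,v_j)\to(u,v)$ in $C^k(\Pi)$. Since $k$ is arbitrary, a diagonal sequence proves (i).

For (ii), use Lemma 4.1(ii) and repeat the argument on $\varepsilon\Pi$. The forms on the $E_j$ are now positive definite, and the data are polynomials. By Theorem 3.2 the approximating solutions are smooth on $\mathbb R^3$. ∎

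Every compact set lies in some $\Pi$, so (i) gives approximation on compact sets for solutions defined on $\mathbb R^3$. By translation, (ii) applies near any point. In particular, a continuous relation among finitely many derivatives of $u$ and $v$ which holds for all global solutions in $\bigcup_n\mathcal S_n^+$ holds for every smooth solution of (1.1).

## 5. A Lax Pair and Further Solution Families

### 5.1. The Lax pair of the reduced system

Let $\kappa(t)=\lambda+m_2(t)$, where $\lambda$ is a real constant, and work where $\kappa\ne0$. For $\chi=\chi_1+i\chi_2\in\mathbb C$, $A,B\in\mathbb R$ and $\Omega\in E$, consider

$$\begin{aligned}
\chi_x&=i(p\chi+A), & \chi_y&=iq\chi+B, & \kappa\chi_t&=-aA-bB-\langle c,\Omega\rangle-i\nu\chi,\\
A_x&=-qB+\langle\psi_2,\Omega\rangle+\kappa\chi_2, & A_y&=-pB, & A_t&=-\operatorname{Re}(\bar a\chi),\\
B_x&=qA, & B_y&=pA+\langle\psi_1,\Omega\rangle+\kappa\chi_1, & B_t&=-\operatorname{Re}(\bar b\chi),\\
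\Omega_x&=-A\psi_2, & \Omega_y&=-B\psi_1, & \Omega_t&=-\operatorname{Re}(\bar c\chi).
\end{aligned} \tag{5.1}$$

**Theorem 5.1.** *For any solution of the reduced system, (5.1) is compatible, $(\chi_1,\chi_2)$ solves (1.2), and*

$$N=A^2+B^2+\langle\Omega,\Omega\rangle-\kappa|\chi|^2$$

*is constant.*

*Proof.* The $(x,y)$ conditions reduce to $p_y=q_x$ and $B\Theta_0=A\Theta_0=0$. For the $(x,t)$ conditions we use (2.1), (2.5) and $\kappa'=-2\operatorname{Im}\nu$. Both orders of differentiation give

$$\begin{aligned}
\chi_{xt}&=ip\chi_t-a\chi_2,\\
A_{xt}&=q\operatorname{Re}(\bar b\chi)-\langle\psi_2,\operatorname{Re}(\bar c\chi)\rangle-A\operatorname{Im}a-\operatorname{Re}(\bar\nu\chi),\\
B_{xt}&=-q\operatorname{Re}(\bar a\chi)-A\operatorname{Im}b,\\
\Omega_{xt}&=\psi_2\operatorname{Re}(\bar a\chi)-A\operatorname{Im}c .
\end{aligned}$$

The $(y,t)$ conditions follow because the reduced system and (5.1) are invariant under

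$$x\leftrightarrow y,\quad u\mapsto-u,\quad (\psi,\chi)\mapsto(i\bar\psi,i\bar\chi),\quad A\leftrightarrow B,\quad (a,b,c,\nu)\mapsto(i\bar b,i\bar a,i\bar c,-\bar\nu). \tag{5.2}$$

The equations for $\chi_x$ and $\chi_y$ give (1.2a), and those for $A_t$ and $B_t$ give (1.2b).

We have $(|\chi|^2)_x=2A\chi_2$, which gives $N_x=0$, and $N_y=0$ follows by (5.2). Finally,

$$\left(A^2+B^2+\langle\Omega,\Omega\rangle\right)_t=2\operatorname{Re}\left[\bar\chi(\kappa\chi_t+i\nu\chi)\right]=(\kappa|\chi|^2)_t .\qquad∎$$

### 5.2. The Bäcklund transformation

The known Bäcklund transformation of (1.1) (Konopelchenko, Schief & Rogers 1992; Nimmo 1993) is

$$\hat u=u-2\arg\chi,\qquad \hat v=v+\ln|\chi|^2 . \tag{5.3}$$

For fixed $t$, the next result is closely related to Darboux's transformation of isothermic surfaces (cf. Schief 2001).

**Theorem 5.2.** *Let $(u,v)\in\mathcal S_n$, and let $(\chi,A,B,\Omega)$ solve (5.1) with $\chi\neq0$. Then $(\hat u,\hat v)\in\mathcal S_{n+1}$, with eigenfunction and form*

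$$\left(\bar\psi+\frac{2\Omega}\chi,\ \frac1\chi\right),\qquad \langle\cdot,\cdot\rangle\oplus(-4N).$$

*If $N=0$, then $(\hat u,\hat v)\in\mathcal S_n$. If the original form is positive definite and $N<0$, then $\chi$ has no zeros and $(\hat u,\hat v)\in\mathcal S_{n+1}^+$.*

*Proof.* Let $\hat A=A/|\chi|^2$. Then $\hat p=-p-2\hat A\chi_1$ and $\hat v_x=v_x+2\hat A\chi_2$. Differentiating the latter in $y$ gives $\hat v_{xy}=\hat u_x\hat u_y$. The equation for $A_t$ gives

$$|\chi|^2\hat A_t=-\hat p_t\chi_1+\hat v_{xt}\chi_2. \tag{5.4}$$

Put $\hat\psi=\bar\psi+2\Omega/\chi$ and $\alpha=\psi_{2,x}-p\psi_1$. The second equation of (1.2b) reads $\alpha_t=-p_t\psi_1-v_{xt}\psi_2$. From (5.1),

$$\hat\psi_{1,x}=-\hat p\hat\psi_2,\qquad \hat\alpha:=\hat\psi_{2,x}-\hat p\hat\psi_1=-\alpha+2\hat A\,(\Omega+\chi_1\psi_1+\chi_2\psi_2).$$

Using $\Omega_t=-\chi_1\psi_{1,t}-\chi_2\psi_{2,t}$ and then (5.4), we obtain

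$$\hat\alpha_t=-\hat p_t\psi_1+\hat v_{xt}\psi_2+2\hat A_t\Omega=-\hat p_t\hat\psi_1-\hat v_{xt}\hat\psi_2 .$$

The other two Lax equations follow by (5.2). So $\hat\psi$ solves (1.2) for $(\hat u,\hat v)$. The same calculation, with $\psi$ replaced by $0$ and $\Omega$ by $\frac12$, shows that $1/\chi$ does too. Cross-differentiating (1.2) for this nowhere vanishing solution gives the first equation of (1.1).

Now write $\Box=\partial_x^2-\partial_y^2$. Condition (1.6) says that

$$\mathcal C=\Box(v-iu)+\tfrac12\langle\psi,\psi\rangle$$

is real and independent of $t$. We have $\hat v-i\hat u=v-iu+2\ln\chi$, and (5.1) gives

$$\Box\ln\chi=i\langle\psi_1,\psi_2\rangle-\frac{\langle\bar\psi,\Omega\rangle}{\chi}+\frac{N-\langle\Omega,\Omega\rangle}{\chi^2}.$$

Hence

$$\Box(\hat v-i\hat u)+\tfrac12\langle\hat\psi,\hat\psi\rangle-\frac{2N}{\chi^2}=\mathcal C,$$

which is (1.6) for the stated eigenfunction and form. If $N=0$, the last component can be omitted. In the positive definite case with $N<0$, we have $\kappa|\chi|^2\ge-N>0$. ∎

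### 5.3. Interacting families built on decoupled sums

Apply Theorem 5.2 to any real solution (1.4), for example one of the real Painlevé families of Clarkson *et al.* For each $\lambda$, the solutions of (5.1) form a four-dimensional space, and

$$\Box(\hat v-i\hat u)=2N/\chi^2 .$$

The decoupled sums thus occupy the cone $N=0$ in this space, and $N$ measures the interaction.

As an explicit example, take $u=0$, $v=-x\theta_1(t)-y\theta_2(t)$ and $\kappa=1$, with $\theta_1$ and $\theta_2$ arbitrary. Put $\xi=x+\theta_1$ and $\eta=y+\theta_2$. For $\gamma>0$,

$$\chi=\gamma\cosh\eta+i\sinh\xi,\qquad A=\cosh\xi,\qquad B=\gamma\sinh\eta$$

solves (5.1), with $N=1-\gamma^2$. We obtain

$$\hat u=-2\arctan\frac{\sinh\xi}{\gamma\cosh\eta},\qquad \hat v=v+\ln\left(\gamma^2\cosh^2\eta+\sinh^2\xi\right).$$

For $\gamma=1$ this is the decoupled sum of two kinks,

$$\hat u=\pi-2\arctan e^{\xi+\eta}-2\arctan e^{\xi-\eta}.$$

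For $\gamma\neq1$ it lies in $\mathcal S_1$, and the kink parallel to $\xi=\eta$ is centred on $\xi-\eta=\pm\ln\gamma$ as $\eta\to\pm\infty$. The kinks therefore interact, with phase shift $2\ln\gamma$. Solutions of this form are familiar Bäcklund transforms of the vacuum. The example shows where they sit in the hierarchy.

## 6. Discussion

The decoupled sum of Clarkson, Mansfield & Milne is the first of infinitely many reductions of (1.1). Each is solved by two 1+1-dimensional problems and has a Lax pair, and each contains solutions inequivalent to those of its predecessors. The decoupled sums all obey $u_{xx}=u_{yy}$, whereas the hierarchy as a whole is dense among all smooth solutions. Quaschner & Steneker (2026) have proved density in the sense of jets for finite-gap solutions of certain 1+1-dimensional systems. We know of no earlier density theorem for reductions of (1.1).

Two limitations should be noted. First, Theorem 4.2(i) allows indefinite forms. With positive definite forms we have proved approximation only on small neighbourhoods, whose size depends on $k$, and we do not know whether this restriction is necessary. Second, for $n\ge1$ the constraint (1.6) involves eigenfunctions and is not a point symmetry condition. Our results therefore do not settle the third case of the nonclassical method, which Clarkson *et al.* left open.
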